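\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Round--Communication Tradeoff in Distributed Nonparametric Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals observe the two $d$-dimensional halves of i.i.d.\ samples from a $\beta$-H\"older density with bounded marginals. They exchange $k$ bits in $r$ rounds to estimate the density at a point. Liu found the minimax rate for $r=1$ and for unrestricted $r$, and conjectured that the latter rate cannot be attained with bounded $r$. We show that the minimax mean square risk is of order $(k/\ell_r(k))^{-\frac{2\beta}{d+2\beta}}$, uniformly in $k$ and $r$, where $\ell_r$ is the $r$-fold iterated logarithm truncated below at $1$. This proves the conjecture: $\log^*k-O(1)$ rounds are necessary and sufficient. Whenever $\log^*k-r\to\infty$, and in particular for every fixed $r$, we also identify the exact leading constant under a worst-case bit budget. Finally, we determine the rate for any number of terminals, any dimensions, any sample size and any speaking schedule. The protocols are deterministic, and the lower bounds allow common randomness.
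\end{abstract}

\section{Introduction}
In the communication model of Yao \cite{yao}, Alice and Bob hold separate inputs and exchange messages to compute a function of both. In its statistical version the inputs are the two halves $(X(l))_{l\ge1}$ and $(Y(l))_{l\ge1}$ of an i.i.d.\ sequence, and the goal is to learn a feature of the joint distribution. For the correlation of Gaussian or unbiased binary variables, a problem related to Gap-Hamming \cite{cr}, Hadar, Liu, Polyanskiy and Shayevitz \cite{hlps} found the exact asymptotic minimax risk. One message suffices to attain it.

Liu \cite{liu} discovered that nonparametric problems behave differently. Suppose that $X,Y\in\RR^d$ have a $\beta$-H\"older joint density, whose value at one point is to be estimated with $k$ bits. The minimax mean square risk is of order $(k/\log k)^{-\frac{2\beta}{d+2\beta}}$ with one message and $k^{-\frac{2\beta}{d+2\beta}}$ with unrestricted interaction. His interactive scheme takes about $2\log^*k$ rounds, and he conjectured that the number of rounds must diverge \cite[Conjecture~1]{liu}. To our knowledge, it was not known whether three rounds suffice.

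In this paper we determine the whole tradeoff. Each additional round replaces the overhead $\log k$ by its logarithm, until the overhead is constant (Theorem~\ref{t1}). Throughout the range where the overhead diverges, we find the risk up to a factor $1+o(1)$ (Theorem~\ref{t2}); this is new even for one-way protocols. We then give the rate for several terminals of different dimensions, with finitely many samples and an arbitrary speaking schedule (Theorem~\ref{t3}). One consequence is that two terminals of \emph{unequal} dimensions cannot remove the factor $\log k$ with any number of rounds.

For the upper bounds, the terminals locate the samples near the target point by a nested sequence of block tests. For the lower bounds, an orthogonal decomposition of the score reduces the Fisher information of a protocol to a sum of single-sample terms. A sample contributes substantially only if the transcript greatly raises the probability that one of its components is near the target. Raising this probability by a factor $a$, once the other terminal has raised its own by a factor $b$, costs about $(\ln a)/b$ in suitable units. A stopping time argument turns this into the iterated logarithm. For the exact constant, we show that asymptotically all the information comes from samples singled out by the first message.

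{\bf Related work. }
The $\Theta(k\log^{(r)}k)$ round--communication tradeoff for disjointness of $k$-element sets is due to Sa\u{g}lam and Tardos \cite{st}, whose protocol refines that of H\aa stad and Wigderson \cite{hw}; see \cite{bckwy,hpzz} for set intersection. Our protocol is a deterministic version, for i.i.d.\ inputs, of the successive refinement in \cite{st,liu}. The lower bounds in \cite{st,bckwy,hpzz} concern exact answers on finite inputs. They do not directly apply here, where a noisy count suffices and the terminals may choose among unlimited samples.

Several of our tools have earlier sources. Conditioning on the past of one input and the future of the other is standard \cite{kaspi,br}. So is tracking a protocol through its posteriors \cite{bgpw}. Common randomness was used to shift the parameter in \cite{hlps} and to mix in a known density in \cite{liu}. Appendix~\ref{a2} uses the cut-and-paste argument of \cite{bjks}. The reduction of pointwise estimation to white noise follows the ideas of \cite{dl,low}, and an exact constant involving the largest density in the class appears, for sup-norm loss, in \cite{kn}. For density estimation when the terminals hold different samples, rather than different coordinates, see \cite{acst}.

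{\bf Organization of the paper. }
Section~\ref{s2} collects background and Section~\ref{s3} states the results. Section~\ref{s4} describes the protocol, and Section~\ref{s5} proves the information bounds. The upper bounds on the risk are in Section~\ref{s6}. The lower bounds are in Section~\ref{s7} for the rate and in Section~\ref{s8} for the constant.

\section{Preliminaries}\label{s2}
\subsection{Notation}
Information is measured in nats and message lengths in bits. We write $[M]:=\{1,\dots,M\}$, $\II^d:=[-\frac12,\frac12]^d$ and $\E[Z;\cE]:=\E[Z1_\cE]$. Sequences are in boldface, and $\bX^{<l}$, $\bX^{>l}$ are the parts before and after index $l$. For $x\ge1$ put
\[
\ell_0(x):=x,\qquad \ell_s(x):=\max\{1,\ln\ell_{s-1}(x)\},\qquad \log^*x:=\min\{s\colon\ell_s(x)=1\}.
\]
By induction, for $s\ge1$ and $c\ge1$,
\begin{equation}\label{ell}
\ell_s(x)\le\sqrt{\ell_{s-1}(x)},\qquad \ell_s(x^c)\le c\,\ell_s(x).
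\end{equation}

\subsection{Nonparametric Estimation}
As in \cite{tsy}, $\lfloor\beta\rfloor$ is the largest integer strictly below $\beta$. The seminorm $\|f\|_{\cA,\beta}$ is the least $L$ such that
\[
|\partial^sf(x)-\partial^sf(x')|\le L|x-x'|^{\beta-\lfloor\beta\rfloor}
\]
for all $x,x'\in\cA$ and all multi-indices with $|s|=\lfloor\beta\rfloor$. We omit $\cA$ when it is the whole space. Let $\mathcal P$ be the space of polynomials of degree at most $\lfloor\beta\rfloor$; Taylor polynomials are taken at $0$ and in $\mathcal P$. Densities with $\|p\|_{\II^d,\beta}\le L$ are uniformly bounded and equicontinuous on $\II^d$, since their Taylor polynomials are bounded in $L^1(\II^d)$ and hence have bounded coefficients.

A \emph{step function} is a finite linear combination of indicators of dyadic cubes. No nonzero polynomial is orthogonal to all step functions supported in $\II^d$. Hence there are such step functions $K_s$ with
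\[
\int K_s(x)x^{s'}dx=1\{s=s'\},\qquad |s|,|s'|\le\lfloor\beta\rfloor.
\]
For $h\le1$, the kernel estimator
\begin{equation}\label{kernel}
\frac1{nh^d}\sum_{l=1}^nK_0(X(l)/h)
\end{equation}
of $p(0)$ has bias $O(h^\beta)$ and variance $O(1/(nh^d))$.

In the \emph{white noise model} on $\RR^d$ one observes $Z(\psi)=\int\psi g+\int\psi\,dW$ for all step functions $\psi$, where $W$ is standard white noise. Define
\[
C^*=C^*(\beta,L,d):=\inf_{\hat g}\sup_{\|g\|_\beta\le L}\E[(\hat g-g(0))^2].
\]
This is finite (take $\hat g=Z(K_0)$) and positive (compare $0$ with a bump). The following localization is proved in Appendix~\ref{a1}.

\begin{lem}\label{white}
Let $\epsilon>0$.
\begin{itemize}
\item[(a)] There are step functions $\psi_1,\dots,\psi_J$ orthogonal to $\mathcal P$, and a bounded continuous $\Psi$, such that
\begin{equation}\label{equiv}
\hat g=Z(K_0)-\Psi(Z(\psi_1),\dots,Z(\psi_J))
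\end{equation}
has maximum risk at most $C^*+\epsilon$.
\item[(b)] There is a prior with Bayes risk at least $C^*-\epsilon$ that is carried by finitely many compactly supported functions $g$, each with $\int g=0$ and $\|g\|_\beta<L$.
\end{itemize}
\end{lem}

\subsection{Divergences}
Let $D$ be the KL divergence and $\mathsf H^2(P,Q):=\int(\sqrt{dP}-\sqrt{dQ})^2$. We use $\mathsf H^2\le D\le\chi^2$ and
\begin{align}
(\E_Pf-\E_Qf)^2&\le2(\E_Pf^2+\E_Qf^2)\,\mathsf H^2(P,Q),\label{cs}\\
D(P\|Q)&\ge P(\cA)\Big(\ln\frac{P(\cA)}{Q(\cA)}-1\Big).\label{dp}
\end{align}
Inequality \eqref{cs} is Cauchy--Schwarz. Inequality \eqref{dp} follows from data processing and $(1-x)\ln(1-x)\ge-x$.

\section{Problem Setup and Main Results}\label{s3}
There are $M\ge2$ terminals, of dimensions $d_1,\dots,d_M\ge1$. Put $\bar d:=\sum_jd_j$.

\begin{defn}
For $\beta,L>0$, $A\in[0,1)$ and $B\in(1,\infty]$, let $\mathcal H=\mathcal H(\beta,L,A,B)$ consist of the densities $p$ on $\prod_j\RR^{d_j}$ such that:
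\begin{itemize}
\item $\|p\|_{\II^{\bar d},\beta}\le L$;
\item the marginal density of each terminal is at least $A$ on its unit cube;
\item the marginal density of each proper subset of the terminals is at most $B$ on the corresponding unit cube.
\end{itemize}
Put $p^*:=\sup_{p\in\mathcal H}p(0)$.
\end{defn}

A \emph{schedule} is a sequence $\cS=(S_1,\dots,S_r)$ of nonempty subsets of $[M]$. The estimation problem is as follows.
\begin{itemize}
\item There are $n\le\infty$ i.i.d.\ samples $X(l)=(X_1(l),\dots,X_M(l))$ from an unknown $p\in\mathcal H$. Terminal $j$ observes $\bX_j=(X_j(l))_l$. We write $\bX_{-j}$ for the data of the others.
\item All terminals see common randomness $\Pi_0$, which can also simulate private randomness.
\item In round $t$ the terminals in $S_t$ simultaneously broadcast one word each, from prefix codes that may depend on $\Pi_0$ and the earlier rounds. (A code may consist of the empty word.) Each word is a function of $\Pi_0$, the earlier rounds and the sender's data. These words form $\Pi_t$, and $\Pi=(\Pi_1,\dots,\Pi_r)$ has total length $|\Pi|$.
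\item A designated terminal $j_0$ outputs an estimate $\hat p$ of $p(0)$. Every other terminal is assumed to occur in $\cS$.
\end{itemize}
For $k\ge1$, let $R_\cS(k,n)$ be the minimax mean square risk under the constraint $\sup_p\E|\Pi|\le k$. Let $\bar R_\cS(k,n)\ge R_\cS(k,n)$ be the minimax risk when $|\Pi|\le k$ is required for all inputs. Unless stated otherwise, constants in $\asymp$, $\lesssim$ and $O(\cdot)$ depend only on $\beta,L,A,B$ and the dimensions.

{\bf Two-Terminal Problem}. Here $M=2$, $d_1=d_2=d$ and $n=\infty$. Alice (with data $\bX$) and Bob (with data $\bY$) alternate for $r$ rounds. Alice starts, and the receiver of the last message estimates. We denote the risks by $R_r(k)$ and $\bar R_r(k)$. In \cite{liu} Bob always estimates, which amounts to rounding $r$ down to an odd number.

\begin{thm}\label{t1}
Let $B<\infty$. For all $k\ge1$ and $r\ge1$,
\[
R_r(k)\asymp\bar R_r(k)\asymp\Big(\frac{k}{\ell_r(k)}\Big)^{-\frac{2\beta}{d+2\beta}}.
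\]
In particular, $r(k)$ rounds achieve the rate $k^{-\frac{2\beta}{d+2\beta}}$ if and only if $r(k)\ge\log^*k-O(1)$.
\end{thm}

This contains the two rates of \cite{liu} and proves the conjecture there. Whenever the limit on rounds affects the rate, we can also give the constant.

\begin{thm}\label{t2}
Let $B<\infty$, and let $r=r(k)\ge1$ satisfy $\log^*k-r\to\infty$ as $k\to\infty$. Then
\[
\bar R_r(k)=(C^*+o(1))\left(\frac{Bp^*\,\ell_r\big(k^{d/(d+2\beta)}\big)}{k\ln2}\right)^{\frac{2\beta}{d+2\beta}}.
\]
\end{thm}

Theorem~\ref{t1} is a special case of a formula for all schedules.

\begin{defn}
Let $d(\cS)$ be the largest dimension of a terminal occurring in $\cS$. A \emph{chain} is a sequence of rounds $t_1<\dots<t_\rho$ and terminals $j_s\in S_{t_s}$, all of dimension $d(\cS)$, with $j_s\ne j_{s+1}$. Let $\rho(\cS)$ be the greatest length of a chain. If $t$ is the last round with $j\in S_t$, put $\cS^j:=(S_1,\dots,S_{t-1},\{j\})$.
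\end{defn}

\begin{thm}\label{t3}
Let $B<\infty$. Uniformly in $\cS$, $k\ge1$ and $1\le n\le\infty$,
\begin{equation}\label{rate}
R_\cS(k,n)\asymp\bar R_\cS(k,n)\asymp n^{-\frac{2\beta}{\bar d+2\beta}}+\max_{j\ne j_0}\Big(\frac{k}{\ell_{\rho(\cS^j)}(k)}\Big)^{-\frac{2\beta}{\bar d-d(\cS^j)+2\beta}}.
\end{equation}
\end{thm}

For example, let $n=\infty$. If $M$ terminals of dimension $d$ all speak in each of $r$ rounds, the rate is $(k/\ell_r(k))^{-\frac{2\beta}{(M-1)d+2\beta}}$. If two terminals with $d_1\ne d_2$ alternate and the last receiver estimates, the rate is $(k/\log k)^{-\frac{2\beta}{\min\{d_1,d_2\}+2\beta}}$ for every $r\ge2$.

The class in \cite{liu} is defined without $B$, but the proof of the upper bounds there uses bounded marginals \cite[Section~VII-A]{liu}. This is automatic for densities supported on the cube, and Theorems~\ref{t1} and \ref{t3} hold for that class with the same proofs. For general supports the assumption cannot be dropped, because the rate changes.

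\begin{thm}\label{t4}
If $B=\infty$, then $R_\cS(k,n)\asymp\bar R_\cS(k,n)\asymp\min\{k,n\}^{-\frac{2\beta}{\bar d+2\beta}}$ for every $\cS$.
\end{thm}

\begin{rem}
All our protocols are deterministic, confirming the expectation in \cite[Remark~3]{liu} that common randomness is unnecessary.
\end{rem}

\begin{rem}
The constant $C^*$ belongs to a classical problem without communication constraints, and we do not evaluate it. We do not determine the leading constant when $r\ge\log^*k-O(1)$, under the expected length constraint, or for general schedules.
\end{rem}

\section{Locating the Common Samples}\label{s4}
Suppose that each terminal \emph{marks} the samples whose component lies in a given set. The following algorithm publishes a short list containing every sample marked by all terminals.

\noindent{\bf Input.} A real $m\ge3$, an integer $n\ge m\ln m$, and speakers $j_1,\dots,j_\rho$ with $j_s\ne j_{s+1}$.

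\noindent{\bf Initialization.} Let $b_s$ be the least element of $\{1,2,4,\dots\}$ that is at least $m/(2^s\ell_{\rho-s}(m))$. Cut $[n]$ into consecutive \emph{level-$s$ blocks} of length $b_s$, the last possibly shorter. These partitions are nested, and $b_s\le m$. The single level-$0$ block $[n]$ is declared to survive.

\noindent{\bf Iterations.} A level-$s$ block \emph{survives} if it lies in a surviving level-$(s-1)$ block and contains a sample marked by $j_s$. In step $s$, terminal $j_s$ announces these blocks. We stop after the first step with $b_s=1$, which has $s\le\min\{\rho,\lceil\log_2m\rceil\}$. The surviving singletons form the list $\mathcal C$.

\begin{lem}\label{locate}
Suppose that a given sample is marked by each speaker with probability at most $c/m$, by any two distinct speakers with probability at most $c^2/m^2$, and by $j_1$ with probability at most $c_1/m$. Then, outside an event of probability $C(m/n)\ln^5n$, we have $|\mathcal C|\le Cn/m$, and the algorithm uses at most
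\[
\frac nm\Big(\frac{c_1}{\ln2}\,\ell_\rho(m)+C\Big)
\]
bits. Here $C$ depends only on $c$ and $c_1$.
\end{lem}

\begin{proof}
Write $\ell_s=\ell_s(m)$. A subset of size $\nu$ of a $Q$-element set can be sent as the Elias gamma code of $\nu+1$, followed by its index among the $\binom Q\nu$ such subsets. This takes at most
\[
\lambda_Q(\nu):=2+4\nu+\nu\log_2(1+Q/\nu)
\]
bits. The function $\lambda_Q$ is increasing, concave and subadditive.

There are $Q_s\le2^{s+1}\ell_{\rho-s}\,n/m$ blocks of level $s$. Let $\nu_s$ of them survive. Since $\E\nu_1\le c_1n/m$,
\[
\lambda_{Q_1}(\E\nu_1)\le\frac nm\Big(\frac{c_1}{\ln 2}\ell_\rho+O(1)\Big).
\]
For $s\ge2$, $\nu_s$ is at most the number of pairs $(l,l')$ in a common level-$(s-1)$ block such that $j_s$ marks $l$ and $j_{s-1}$ marks $l'$. Step $s$ is executed only if $b_{s-1}>1$, so
\[
\E\nu_s\le\frac{c^2nb_{s-1}}{m^2}\le\frac{4c^2n}{2^s\ell_{\rho-s+1}m}.
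\]
It follows that
\[
\lambda_{Q_s}(\E\nu_s)\le2+O\Big(\frac{n\,(s+\ell_{\rho-s+1})}{2^s\ell_{\rho-s+1}m}\Big)=2+O(s2^{-s}n/m),
\]
and the sum of these terms over $s\ge2$ is $O(n/m)$.

Finally, $\nu_s$ is a sum of independent contributions from the level-$1$ blocks. Each is at most the number of marks of $j_s$ in that block, a binomial variable with mean at most $c$. Hence $\var\nu_s=O(n/m)$. Put $v:=n/(m\ln^2n)$. By Chebyshev's inequality, $\nu_s\le\E\nu_s+v$ in all $O(\ln m)$ steps, except with probability $O((m/n)\ln^5n)$. The extra cost is at most $\sum_s\lambda_{Q_s}(v)=O(n/m)$.
\end{proof}

\section{Bounds on Information Exchanges}\label{s5}
Let $f_1,\dots,f_M$ be bounded functions. For a random vector $X=(X_1,\dots,X_M)$ and a random variable $W$, put
\[
\mu_j:=\E[f_j(X_j)|W],\qquad s_j:=\E[f_j^2(X_j)|W],\qquad\Gamma(X;W):=\sum_j\mu_j^2\prod_{i\ne j}s_i.
\]

\subsection{Reduction to One Sample}
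In the applications, $T$ below is a multiple of the score, so that $\E[T;\cE]$ is proportional to the derivative of the probability of $\cE$.

\begin{lem}\label{tensor}
Let $n<\infty$, let the variables $X_j(l)$ be mutually independent, and let $\bX_1,\dots,\bX_M$ be conditionally independent given $V$. Put $W_l:=(V,\bX_1^{<l},\bX_2^{>l})$. Let $\epsilon_l\in\{0,1\}$ be a function of $(V,\bX_1^{<l})$, and suppose that the terms $T_l:=\epsilon_l\prod_jf_j(X_j(l))$ of $T:=\sum_lT_l$ are orthogonal. Then, for any $j$ and any event $\cE$ determined by $(V,\bX_{-j})$,
\begin{equation}\label{tens1}
(\E[T;\cE])^2\le\sum_l\E[\epsilon_l\Gamma(X(l);W_l)].
\end{equation}
Moreover,
\begin{equation}\label{tens2}
\sum_lI(X(l);W_l)\le I(\bX_1,\dots,\bX_M;V).
\end{equation}
\end{lem}

\begin{proof}
Let $\mu_i(l),s_i(l)$ refer to the pair $(X(l),W_l)$, and put
\[
\xi_i(l):=f_i(X_i(l))-\mu_i(l),\qquad Z_l:=\epsilon_l\prod_i\xi_i(l),\qquad Z:=\sum_lZ_l.
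\]
By conditional independence, $\mu_1(l)$ is the conditional mean given $(V,\bX_1^{<l})$. Likewise $\mu_2(l)$ is the conditional mean given $(V,\bX_2^{>l})$, and $\mu_i(l)$ for $i\ge3$ is the conditional mean given $V$. Absorb $\epsilon_l$ into the first factor of $Z_l$ and of $T_l$. Then the $i$-th factor of $Z_l$ is a function of $(V,\bX_i)$ with mean zero given $V$. Hence $\E[Z|V,\bX_{-j}]=0$.

Given $V$, the expectation of $Z_lT_{l'}$ factors over the terminals. The factor of terminal $1$ vanishes if $l'<l$, and that of terminal $2$ vanishes if $l'>l$. In the same way $\E[Z_lZ_{l'}]=0$ for $l\ne l'$. The components of $X(l)$ are independent given $W_l$, so
\[
\E[Z_lT_l]=\E[Z_l^2]=\E\Big[\epsilon_l\prod_i(s_i(l)-\mu_i^2(l))\Big],\qquad\E[T_l^2]=\E\Big[\epsilon_l\prod_is_i(l)\Big].
\]
Therefore
\[
(\E[T;\cE])^2=(\E[T-Z;\cE])^2\le\E[(T-Z)^2]=\sum_l\E[T_l^2-Z_l^2].
\]
Now \eqref{tens1} follows from $\prod_is_i-\prod_i(s_i-\mu_i^2)\le\sum_j\mu_j^2\prod_{i\ne j}s_i$.

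For \eqref{tens2}, note that $I(X(l);W_l)=\sum_iI(X_i(l);W_l)$. The chain rule, applied backwards for $i=2$, gives $\sum_lI(X_i(l);W_l)\le I(\bX_i;V)$. These bounds add up to $I(\bX_1,\dots,\bX_M;V)$.
\end{proof}

\subsection{Threshold Crossings}
Let $X_1,\dots,X_M$ be independent. Assume now that $|f_j|\le1_{\cA_j}$ and $\E f_j(X_j)=0$. Put $\pi_j:=\PP(X_j\in\cA_j)>0$ and $\pi:=\prod_j\pi_j$.

We say that $U^r=(U_0,\dots,U_r)$ \emph{follows} $\cS$ if $U_0$ is independent of $X$ and, for $t\ge1$, we have $U_t=(U_{t,j})_{j\in[M]}$, where $U_{t,j}$ is constant for $j\notin S_t$ and the pairs $(X_j,U_{t,j})$ are independent given $U^{t-1}$. In that case define
\[
a_{j,t}:=\PP(X_j\in\cA_j|U^t)/\pi_j,\qquad\tilde\PP:=\PP(\,\cdot\,|X_j\in\cA_j\text{ for all }j).
\]
Then $a_{j,0}=1$, and $a_{j,t}=a_{j,t-1}$ for $j\notin S_t$. Given $U^{t-1}$, the $a_{j,t}$ are independent with means $a_{j,t-1}$. The density of $\tilde\PP$ on $\sigma(U^t)$ is $\prod_ja_{j,t}$.

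Take thresholds $\theta_{j,t}\ge e^2$, nondecreasing in $t$, and put $\Theta:=\prod_j\theta_{j,r}$. Define the first crossing events
\[
\cE_{j,t}:=\{a_{j,t}>\theta_{j,t},\text{ and }a_{i,t'}\le\theta_{i,t'}\text{ for all }i\text{ and all }t'<t\}.
\]
They are empty unless $j\in S_t$.

\begin{lem}\label{cross}
Let $U^r$ follow $\cS$ and put $I:=I(X;U^r)$. For any event $\mathcal F$ determined by $U^r$,
\begin{equation}\label{cr1}
\E[\Gamma(X;U^r);\mathcal F]\le\pi\Big(M\sum_{j,t}\tilde\PP(\cE_{j,t}\cap\mathcal F)+4\Theta I\Big).
\end{equation}
For any $\kappa>0$, the sum of $\tilde\PP(\cE_{j,t})$ over the pairs $(j,t)$ satisfying
\begin{equation}\label{cr2}
\pi_j\ln\theta_{j,t}\ge\kappa\prod_{i\ne j}\theta_{i,t-1}
\end{equation}
is at most $2I/\kappa$.
\end{lem}

\begin{proof}
Put $D_j:=D(P_{X_j|U^r}\|P_{X_j})$, so that $\sum_j\E D_j=I$. We always have $\mu_j^2\le s_j\le\pi_ja_{j,r}$, and hence $\Gamma\le M\pi\prod_ja_{j,r}$. Using this on $\bigcup_{j,t}\cE_{j,t}$ gives the first term of \eqref{cr1}. Outside that union, $a_{j,r}\le\theta_{j,r}$ for all $j$, and \eqref{cs} gives $\mu_j^2\le2(s_j+\pi_j)D_j\le4\pi_j\theta_{j,r}D_j$. So $\Gamma\le4\pi\Theta\sum_jD_j$ there, which gives the second term.

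If \eqref{cr2} holds, then
\begin{align*}
\tilde\PP(\cE_{j,t})&=\E\Big[a_{j,t}\prod_{i\ne j}a_{i,t-1};\cE_{j,t}\Big]\le\frac1\kappa\E[\pi_ja_{j,t}\ln\theta_{j,t};\cE_{j,t}]\\
&\le\frac2\kappa\E[D(P_{X_j|U^t}\|P_{X_j});\cE_{j,t}]\le\frac2\kappa\E[D_j;\cE_{j,t}].
\end{align*}
The second inequality is \eqref{dp} with $a_{j,t}>\theta_{j,t}\ge e^2$, and the third is convexity of the divergence. For fixed $j$ the events $\cE_{j,t}$ are disjoint, so summing proves the claim.
\end{proof}

\begin{cor}\label{tower}
If $U^r$ follows $\cS$ and $\pi_j=h^{d_j}$ with $h\le1$, then
\[
\E\Gamma(X;U^r)\le C_M\frac{h^{\bar d-d(\cS)}}{\ell_{\rho(\cS)}(1/h)}\,I(X;U^r),
\]
where $C_M$ depends only on $M$.
\end{cor}

\begin{proof}
Write $d=d(\cS)$, $\rho=\rho(\cS)$, $\ell_s=\ell_s(1/h)$ and $\kappa:=h^d\ell_\rho/(4Me^{2M})$. It suffices to find thresholds such that $\kappa\Theta\le1$ and \eqref{cr2} holds whenever $j\in S_t$. Lemma~\ref{cross} then gives $\E\Gamma\le(2M+4)\pi I/\kappa$.

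If $\ell_\rho<4M$, set every threshold to $e^2$. Otherwise put
\[
\theta_0:=e^2,\qquad\theta_s:=\ell_{\rho-s}^{1/(2M)}\quad(1\le s\le\rho),
\]
which is a nondecreasing sequence. Let $s(j,t)$ be the greatest length of a chain that ends with terminal $j$ by round $t$, or $0$ if there is none. Set $\theta_{j,t}:=\theta_{s(j,t)}$.

Both $\Theta$ and $\ell_\rho$ are at most $h^{-1/2}$, so $\kappa\Theta\le h^{d-1}\le1$. This also proves \eqref{cr2} when $d_j<d$. Now let $j\in S_t$ have $d_j=d$, and put $s:=s(j,t)\ge1$. A chain ending with $i\ne j$ before round $t$ can be extended by $j$, so $s(i,t-1)\le s-1$. Thus \eqref{cr2} follows from $\ln\theta_s/\theta_{s-1}^M\ge\kappa h^{-d}$. For $s=1$ the left side is $\ell_\rho/(2Me^{2M})$. For $s\ge2$ it is $\ell_{\rho-s+1}^{1/2}/(2M)\ge\ell_\rho/(2M)$, by \eqref{ell}.
\end{proof}

\section{Density Estimation Upper Bounds}\label{s6}
We can \emph{cap} the number of bits sent by a terminal, by cutting off its message at the limit and stopping the protocol. The truncated codes are still prefix codes. A stopped protocol outputs $0$.

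\subsection{General Schedules}\label{s6a}
Define $h$ by setting $h^{2\beta}$ equal to the right side of \eqref{rate}. If $h$ exceeds a small constant, the estimator $0$ suffices. Otherwise we compute \eqref{kernel} in dimension $\bar d$ from $n':=\lfloor ch^{-\bar d-2\beta}\rfloor\le n$ samples, where $c$ is a small constant.

Terminal $i$ marks sample $l$ if $X_i(l)\in h\II^{d_i}$. For each $j\ne j_0$, run the algorithm of Section~\ref{s4} along a longest chain of $\cS^j$, with $m=h^{-d(\cS^j)}$. These runs take place in parallel, and the hypotheses of Lemma~\ref{locate} hold since $B<\infty$. When terminal $j$ last speaks it knows the resulting list $\mathcal C_j$, because the chain either ended earlier or ends with $j$ itself.

The kernel $K_0$ is constant on the cells of a fixed product grid. For each $l\in\mathcal C_j$, terminal $j$ sends the cell of $X_j(l)/h$, or a symbol for ``unmarked'', using $O(1)$ bits. Samples outside $\bigcap_j\mathcal C_j$ contribute zero to \eqref{kernel}, so terminal $j_0$ can evaluate it exactly.

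Let $\rho=\rho(\cS^j)$. The definition of $h$ gives $n'/m\le ck/\ell_\rho(k)$ and $m\le k^{\bar d}$. By Lemma~\ref{locate} and \eqref{ell}, the run for $j$ takes $O(ck)$ bits, except with probability $O(c^{-1}h^{2\beta+1}\ln^5(1/h))$. For small $c$ we can therefore cap every terminal at $k/M$ bits, adding only $o(h^{2\beta})$ to the risk $O(h^{2\beta})$ of \eqref{kernel}. This proves the upper bounds in Theorems~\ref{t1} and \ref{t3}.

For Theorem~\ref{t4}, the terminals simply send the cells of the first $\min\{n,\lfloor ck\rfloor\}$ samples, using the optimal bandwidth for that sample size.

\subsection{The Exact Constant}
In the setting of Theorem~\ref{t2}, put
\begin{equation}\label{N}
\Lambda:=\ell_r\big(k^{d/(d+2\beta)}\big)\to\infty,\qquad N:=\frac{k\ln2}\Lambda.
\end{equation}
Whenever $h^{d+2\beta}\asymp1/N$ and $m=h^{-d}$, \eqref{ell} gives $\ell_r(m)=(1+o(1))\Lambda$.

Fix $\eta\in(0,\frac12)$, and take the estimator \eqref{equiv} with $\epsilon=\eta$. Define $h$ and $n$ by
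\[
(1-\eta)Nh^{d+2\beta}=Bp^*,\qquad n:=\lfloor p^*\eta^{-d}h^{-2d-2\beta}\rfloor.
\]
For $\psi\in\{K_0,\psi_1,\dots,\psi_J\}$ the terminals compute
\[
S(\psi):=\frac1{n\eta^dh^{2d+\beta}}\sum_{l=1}^n1\{X(l)\in\eta h\II^d\}\,\psi(Y(l)/h).
\]
To do so, Alice marks $\eta h\II^d$ and Bob marks the union of the supports of the $\psi(\cdot/h)$. They run the algorithm of Section~\ref{s4} with $\rho=r$ and $m=h^{-d}$. The last speaker then sends $O(1)$ bits per element of $\mathcal C$, as above. By Lemma~\ref{locate} with $c_1=B\eta^d$, the cost is at most $(1-\eta+o(1))k$, except with probability $o(h^{2\beta})$.

Let $g(y)$ be $h^{-\beta}$ times the average of $p(x,hy)$ over $x\in\eta h\II^d$. Then $\|g\|_{h^{-1}\II^d,\beta}\le L$ and, uniformly over $\mathcal H$,
\[
\E S(\psi)=\int\psi g,\qquad\operatorname{cov}(S(\psi),S(\psi'))=v\int\psi\psi'+o(1),\qquad v:=\frac{p(0)}{p^*}\le1.
\]
Let $\hat v$ be $h^\beta S(K_0)/p^*$ clipped to $[0,1]$, a uniformly consistent estimator of $v$. Add to $S$ an independent white noise multiplied by $\sqrt{1-\hat v}$, and substitute the result for $Z$ in \eqref{equiv}.

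The error $\hat g-g(0)$ depends on the means only through $g$ modulo $\mathcal P$. Any sequence of densities has a subsequence along which $v$ converges and $g$, minus its Taylor polynomial, converges locally uniformly to a function of seminorm at most $L$. The summands of $S$ are $O_\eta(h^\beta)$. By Lindeberg's theorem, the error therefore converges in law to the corresponding error in the white noise model. Its second moment converges too, because that of the linear term does and $\Psi$ is bounded. Hence
\[
\limsup_{k\to\infty}\sup_{p\in\mathcal H}\E[(\hat g-g(0))^2]\le C^*+\eta.
\]
Averaging $\hat g$ over the added noise makes it deterministic without increasing the risk.

It remains to estimate $h^\beta g(0)-p(0)$. In dimension $2d$ let $K:=\sum_{s\ne0}c_sK_s$, where $c_s$ is the average of the monomial $z^s$ over $\eta\II^d\times\{0\}$. Since $|c_s|\le\eta$, Taylor's theorem gives
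\[
\int K(z)p(hz)dz=h^\beta g(0)-p(0)+O((\eta+\eta^\beta)h^\beta).
\]
The kernel estimator with kernel $K$, bandwidth $h$ and $\lfloor c\eta h^{-2d-2\beta}\rfloor$ samples has variance $O(\eta h^{2\beta}/c)$. For a small $c$ independent of $\eta$, it can be computed in parallel as in Section~\ref{s6a} with at most $\eta k/2$ bits, except with probability $o(h^{2\beta})$. Subtract it from $h^\beta\hat g$, and cap the total length at $k$. The root mean square error is at most
\[
\big(\sqrt{C^*+\eta}+O(\sqrt\eta+\eta^\beta)+o(1)\big)h^\beta.
\]
Letting $\eta\to0$ proves the upper bound in Theorem~\ref{t2}.

\section{Density Estimation Lower Bound: the Rate}\label{s7}
We use two standard facts about protocols. First, $H(\Pi|\Pi_0)\le\E|\Pi|\ln2$, by Kraft's inequality. Second, given $\Pi_0$, the indicator of any partial transcript is a product of functions of the individual $\bX_j$. This \emph{rectangle property} implies that independent inputs remain independent given the transcript.

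\subsection{Reduction to Finitely Many Samples}\label{s7a}
Consider a protocol of bounded length with bounded output, and finitely many densities with the same single-terminal marginals. Replace all samples after the $n$-th by draws from the product of these marginals, using $\Pi_0$. We claim that under each density the new output converges in probability to the old one as $n\to\infty$.

By the rectangle property, the output is a finite sum, over transcripts, of products of bounded functions of $(\Pi_0,\bX_j)$. Each factor can be approximated in $L^1$ by a function of $\Pi_0$ and finitely many samples. The replacement does not change the law of the arguments of that factor, so the same approximation is valid before and after it. This proves the claim. It is therefore enough to prove bounds that are uniform over finite $n$.

\subsection{Proof of the Lower Bound in Theorem~\ref{t3}}\label{s7b}
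Choose smooth functions $\phi_j$ supported in $\II^{d_j}$, with $|\phi_j|\le1$, $\phi_j(0)=1$ and $\int\phi_j=0$. For $h\le1$ put
\[
\cA_j:=h\II^{d_j},\qquad f_j:=\phi_j(\cdot/h),\qquad p_\delta(x):=\Big(1+\delta\prod_jf_j(x_j)\Big)1\{x\in\II^{\bar d}\}.
\]
Let $\delta_1:=ch^\beta$, with $c\le\frac14$ a small constant. For $0\le\delta\le\delta_1$ we have $p_\delta\in\mathcal H$ and $p_\delta(0)=1+\delta$, and all proper marginals of $p_\delta$ are uniform.

Suppose that a protocol of expected length at most $k$ has risk at most $\delta_1^2/32$. Cap each terminal at $8k$ bits, and let $\cE:=\{\hat p>1+\delta_1/2\}$. Markov's inequality gives $\PP_0(\cE)\le\frac18$ and $\PP_{\delta_1}(\cE)\ge\frac34$. By Section~\ref{s7a}, applied to the output $1_\cE$, we may assume that $n<\infty$ and
\begin{equation}\label{gap}
\PP_{\delta_1}(\cE)-\PP_0(\cE)\ge\tfrac12.
\end{equation}

We bound the derivative of the polynomial $\delta\mapsto\PP_\delta(\cE)$ at an arbitrary $\delta_0\in[0,\delta_1]$, using
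\begin{equation}\label{mix}
p_\delta=\tfrac12p_{2(\delta-\delta_0)}+\tfrac12p_{2\delta_0}.
\end{equation}
Let $G_l:=\star$ if sample $l$ is drawn from the first component, and $G_l:=X(l)$ otherwise. The law of $G=(G_l)$ does not depend on $\delta$. At $\delta=\delta_0$ and given $G$, all $X_j(l)$ are independent. The score is $2T$, with $T$ as in Lemma~\ref{tensor} for $\epsilon_l=1\{G_l=\star\}$, and the terms of $T$ are orthogonal.

Fix $j\ne j_0$, and let $V$ consist of $\Pi_0$ and the messages belonging to $\cS^j$. All other messages, and the output, are functions of $(V,\bX_{-j})$. If $G_l=\star$, then $W_l$ follows $\cS^j$ for the sample $X(l)$, with $U_0=(\Pi_0,\bX_1^{<l},\bX_2^{>l})$, by the rectangle property. Apply Lemma~\ref{tensor} and Corollary~\ref{tower} conditionally on $G$; the right side of \eqref{tens2} is at most $8Mk\ln2$. Averaging over $G$ gives
\begin{equation}\label{der}
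\Big(\frac{d}{d\delta}\PP_\delta(\cE)\Big)^2\lesssim\frac{k\,h^{\bar d-d(\cS^j)}}{\ell_\rho(1/h)},\qquad\rho:=\rho(\cS^j).
\end{equation}

Take $h:=(k/\ell_\rho(k))^{-1/(\bar d-d(\cS^j)+2\beta)}$. By \eqref{ell}, $1/h\ge k^{1/(2\bar d+4\beta)}$ and hence $\ell_\rho(k)\lesssim\ell_\rho(1/h)$. So \eqref{der} is $O(h^{-2\beta})$, and the left side of \eqref{gap} is $O(c)$. This is a contradiction for small $c$. Thus $R_\cS(k,n)\gtrsim h^{2\beta}$.

When $n$ is finite, the squared derivative is also at most $4\E T^2\le4nh^{\bar d}$. Taking $h:=n^{-1/(\bar d+2\beta)}$ gives the remaining term of \eqref{rate}. This completes the proofs of Theorems~\ref{t1} and \ref{t3}. The lower bound in Theorem~\ref{t4} is proved in Appendix~\ref{a2}.

\section{Density Estimation Lower Bound: the Constant}\label{s8}
We now prove the lower bound in Theorem~\ref{t2}. Fix $\epsilon>0$ and a prior $\varpi$ as in Lemma~\ref{white}(b). Then fix $\eta\in(0,\frac1{10})$. Constants in this section may depend on $\varpi$ and $\eta$, but not on $k$, $r$, $n$ or the protocol. With $\Lambda,N$ as in \eqref{N}, define $h$ by $Nh^{d+2\beta}=Bp^*$, and write $m:=h^{-d}$ and $\ell_s:=\ell_s(m)$. Recall that $\ell_r=(1+o(1))\Lambda\to\infty$.

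\subsection{Reduction to a Perturbed Product Distribution}
The following lemma is proved in Appendix~\ref{a1}.

\begin{lem}\label{base}
There is $p^\circ\in\mathcal H$ with $\|p^\circ\|_{\II^{2d},\beta}<L$ that agrees with an element of $\mathcal P$ near $0$ and satisfies $p^\circ(x,y)\ge1_{\mathcal I}(x)q(y)$. Here $\mathcal I$ is a cube centered at $0$, and $q\ge0$ is constant near $0$ and satisfies $q(0)\int q\ge(1-\eta)Bp^*$.
\end{lem}

Let $\phi=\phi_1$ be as in Section~\ref{s7b}. By Leibniz's rule, for a small fixed $\tau>0$ the function $\phi(\tau x)g(y)$ has seminorm less than $L$ for every $g$ in the support of $\varpi$. Put $f(x):=\phi(\tau x/h)$ and
\[
p_g(x,y):=p^\circ(x,y)+h^\beta f(x)g(y/h).
\]
For large $k$ this is a density with the same marginals as $p^\circ$. It also satisfies the H\"older condition. This is clear for two points in the neighborhood where $p^\circ$ is a polynomial, and for two points outside the support of the perturbation. Any other pair is a fixed distance apart, and the derivatives of order $\lfloor\beta\rfloor$ of the perturbation are $o(1)$. So $p_g\in\mathcal H$.

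Let $\bar P=\bar P_X\times\bar P_Y$ have density proportional to $1_{\mathcal I}(x)q(y)$, and put
\[
F_g(x,y):=h^\beta f(x)g(y/h)/q(0).
\]
Then $p_g$ is a mixture of $(1+F_g)\bar P$ and a known distribution, with known weights. With common randomness the terminals can simulate samples from $p_g$ given samples from $(1+F_g)\bar P$. It therefore suffices to bound from below the Bayes risk of estimating $g(0)=h^{-\beta}(p_g(0)-p^\circ(0))$ from the latter samples. We may clip the estimator to a fixed interval and, by Section~\ref{s7a}, assume $n<\infty$.

Let $\cA_1$ and $\cA_2$ be cubes of side $\asymp h$ containing the supports of $f$ and of all $g(\cdot/h)$. Their probabilities under $\bar P$ satisfy $\pi_1,\pi_2\asymp1/m$.

\subsection{Samples Singled Out by the First Message}
Put $\theta^\circ:=\ell_{r-1}^{1-2\eta}$ and
\[
a_l^\circ:=\frac{\PP(X(l)\in\cA_1|\Pi_0,\Pi_1,\bX^{<l})}{\pi_1},\qquad\cR:=\{l\colon a^\circ_l>\theta^\circ\},\qquad\nu:=|\{l\in\cR\colon X(l)\in\cA_1\}|.
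\]
These are functions of $(\Pi_0,\bX)$, whose law does not depend on $g$. By \eqref{dp} and the chain rule, for large $k$,
\begin{equation}\label{nu}
\pi_1\theta^\circ\,\E|\cR|\le\E\nu=\sum_l\E[\pi_1a_l^\circ;l\in\cR]\le\frac{I(\bX;\Pi_1|\Pi_0)}{\ln\theta^\circ-1}\le2N.
\end{equation}
Thus $|\cR|\le n_0:=2N/(\eta\pi_1\theta^\circ)$ with probability at least $1-\eta$.

Fix $\Pi_0$ and one of the at most $2^k$ values $u$ of $\Pi_1$. Substituting $u$ for $\Pi_1$ in the definition of $\cR$ gives a set $\cR_u$, and whether $l\in\cR_u$ is determined by $\bX^{<l}$. Under the unconditioned law of $\bX$, the number of $l$ with $X(l)\in\cA_1$ among the first $\lfloor n_0\rfloor$ elements of $\cR_u$ is therefore dominated by a binomial variable of mean at most $n_0\pi_1$. The Chernoff bound and a union bound over $u$ give
\begin{equation}\label{conc}
\PP(\nu>(1+3\eta)N)\le\eta+2^k\Big(\frac{2e}{\eta\theta^\circ}\Big)^{(1+3\eta)N}=\eta+o(1),
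\end{equation}
since $2^k=e^{N\Lambda}$ and $(1+3\eta)(1-2\eta)>1$.

For $\delta\in[0,1]$ define a model $\QQ_{g,\delta}$ as follows. The pair $(\Pi_0,\bX)$ has its usual law. Given this pair, the $Y(l)$ are independent with laws $(1+\delta_lF_g(X(l),\cdot))\bar P_Y$, where $\delta_l=1$ for $l\in\cR$ and $\delta_l=\delta$ otherwise. The true model is $\QQ_{g,1}$.

Consider $\QQ_{g,0}$, conditionally on a value of $(\Pi_0,\bX)$ with $\nu\le(1+3\eta)N$. The log-likelihood ratio of $\bY$ against $g=0$ is $\sum_{l\in\cR}\ln(1+F_g(X(l),Y(l)))$. Its terms are $O(h^\beta)$, and
\[
\sum_{l\in\cR}\int F_g(X(l),\cdot)F_{g'}(X(l),\cdot)\,d\bar P_Y=w\int gg',\qquad w\le\frac\nu N\cdot\frac{Bp^*}{q(0)\int q}\le\frac{1+3\eta}{1-\eta}.
\]
Along any subsequence where $w$ converges, Taylor expansion and Lindeberg's theorem show that the likelihood ratios converge in law to those of the white noise model with signal $\sqrt w\,g$. For a finite parameter set and bounded loss, this implies convergence of the Bayes risks \cite{lecam}. Let $\mathcal B(w)$ be the Bayes risk of $\varpi$ in that model. It is continuous and nonincreasing, and $\mathcal B(1)\ge C^*-\epsilon$. By \eqref{conc}, every estimator has Bayes risk at least
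\begin{equation}\label{bayes}
(1-\eta)\,\mathcal B\Big(\frac{1+3\eta}{1-\eta}\Big)-o(1)
\end{equation}
under $(\QQ_{g,0})_g$.

\subsection{The Remaining Samples}
\begin{lem}\label{hybrid}
For each $g$ in the support of $\varpi$, the laws of the output under $\QQ_{g,0}$ and $\QQ_{g,1}$ are $o(1)$ apart in total variation.
\end{lem}

The loss is bounded, so the lemma transfers \eqref{bayes} to the true model. Multiplying by $h^{2\beta}$ and letting first $\eta$ and then $\epsilon$ tend to $0$ completes the proof of Theorem~\ref{t2}.

\begin{proof}
Fix an event $\cE$ determined by the output, and $\delta_0\in[0,1]$. We show that the derivative of $\QQ_{g,\delta}(\cE)$ at $\delta_0$ is $o(1)$, uniformly in both. Write $F=F_g$ and $\gamma:=h^{\beta/2}$, so that $F/\gamma=o(1)$ and $1/\gamma=o(k)$.

\emph{Step 1: restoring independence.} Let $G\subseteq[n]$ contain each index independently with probability $\gamma$. Given $(G,\Pi_0,\bX)$, draw $Y(l)$ with the following density relative to $\bar P_Y$:
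\[
\begin{array}{c|cc}
&l\in\cR&l\notin\cR\\\hline
l\in G&1+F/\gamma&1+\delta_0F/\gamma\\
l\notin G&1&1+(\delta-\delta_0)F/(1-\gamma)
\end{array}
\]
Averaging over $G$ gives $\QQ_{g,\delta}$. From now on $\delta=\delta_0$, and we condition on $G$ and average over it at the end. Then $\bY_{G^c}$ is independent of $(\Pi_0,\bX,\bY_G)$.

Regard $\bX_G$ as common randomness, and $\bY_G$ as generated by Alice and appended to her first message. This addition carries little information. Indeed, compare the conditional law of $\bY_G$ with the one that uses the density $1+\delta_0F/\gamma$ for every $l\in G$; the latter depends only on $\bX_G$. The two differ only where $l\in G\cap\cR$ and $X(l)\in\cA_1$, each time by a $\chi^2$ divergence of $O(1/(N\gamma^2))$. By \eqref{nu},
\begin{equation}\label{leak}
\E_G\,I(\bX_{G^c};\bY_G|\Pi_0,\Pi_1,\bX_G)=O(1/\gamma)=o(k).
\end{equation}

Apply Lemma~\ref{tensor} to the samples outside $G$, with $V=(\Pi_0,\bX_G,\bY_G,\Pi)$, $\epsilon_l=1\{l\notin\cR\}$, $f_1=f$ and $f_2=g(\cdot/h)/(1+\|g\|_\infty)$. The terms of $T$ are orthogonal, because the $f_2(Y(l))$ are centered and independent of each other and of $(\Pi_0,\bX)$. The score is $T$ times a constant of size $O(h^\beta)$. Writing $\Gamma_l=\Gamma((X(l),Y(l));W_l)$ and $I_l=I(X(l),Y(l);W_l)$, we obtain
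\begin{equation}\label{hyb}
\Big(\frac d{d\delta}\QQ_{g,\delta}(\cE)\Big)^2\lesssim h^{2\beta}\,\E_G\sum_{l\notin G}\E[\Gamma_l;l\notin\cR],\qquad\E_G\sum_{l\notin G}I_l\lesssim k.
\end{equation}
The second bound uses \eqref{tens2}, \eqref{leak} and $|\Pi|\le k$.

\emph{Step 2: crossings after the first round.} For $l\notin G$, the variable $W_l$ follows the alternating schedule, with $U_1=(\Pi_1,\bY_G)$ and $U_t=\Pi_t$ for $t\ge2$. We use Lemma~\ref{cross} with $\mathcal F=\{l\notin\cR\}$. Start both thresholds at $e^2$, and in round $t$ raise the speaker's threshold to $\theta_t:=\ell_{r-t}^{1-\eta}$. Then $\Theta\le m^{1-\eta}\ln m$ for large $k$. For $t\ge2$,
\[
\frac{\ln\theta_t}{\theta_{t-1}}=(1-\eta)\ell_{r-t+1}^\eta\ge(1-\eta)e^{\eta\ell_r}.
\]
So the crossings in rounds $t\ge2$ have total $\tilde\PP$-probability $O(me^{-\eta\ell_r}I_l)$.

\emph{Step 3: crossings in the first round.} On $\cE_{1,1}\cap\{l\notin\cR\}$ we have $a_{1,1}/a_l^\circ\ge\theta_1/\theta^\circ=e^{\eta\ell_r}$. Applying \eqref{dp} to the two posteriors of $X(l)$ that define $a_{1,1}$ and $a_l^\circ$, we get
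\[
\tilde\PP(\cE_{1,1},\,l\notin\cR)=\E[a_{1,1};\cE_{1,1},\,l\notin\cR]\le\frac{J_l}{\pi_1(\eta\ell_r-1)},
\]
where
\begin{align*}
J_l&:=I(X(l);\bX_G,\bY_G|\Pi_0,\Pi_1,\bX^{<l})\\
&=I(X(l);\Pi_1,\bY_G|\Pi_0,\bX_G,\bX^{<l})-I(X(l);\Pi_1|\Pi_0,\bX^{<l}).
\end{align*}
Sum over $l\notin G$ and average over $G$. By the chain rule and \eqref{leak}, the first terms give at most $H(\Pi_1|\Pi_0)+o(k)$. The second terms do not depend on $G$, so they give exactly $(1-\gamma)I(\bX;\Pi_1|\Pi_0)=(1-\gamma)H(\Pi_1|\Pi_0)$. Hence $\E_G\sum_{l\notin G}J_l=o(k)$.

\emph{Step 4: conclusion.} By \eqref{cr1} and Steps 2 and 3, the squared derivative in \eqref{hyb} is at most a constant times
\[
\frac{h^{2\beta}k}{m}\Big(\frac{o(1)}{\ell_r}+e^{-\eta\ell_r}+m^{-\eta}\ln m\Big).
\]
Since $h^{2\beta}k/m\asymp\ell_r$, with $\ell_r\to\infty$ and $\ell_r\le\ln m$, this tends to $0$.
\end{proof}

\appendices
\section{Proofs of Lemmas~\ref{white} and \ref{base}}\label{a1}
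Both proofs use a slowly varying cutoff. Let $u\in\{0,1\}$ and $\langle y\rangle:=(u+|y|^2)^{1/2}$. Let $\chi_0\colon\RR\to[0,1]$ be smooth with compactly supported derivative, and put $\chi(y):=\chi_0(\tau\ln\langle y\rangle)$ for $\tau\in(0,1]$. Suppose that, on a convex set $\cA$, we have $|\partial^sg(y)|\le C_0\langle y\rangle^{\beta-|s|}$ for all $|s|\le\lfloor\beta\rfloor$. We claim that
\begin{equation}\label{cut}
\|g\chi\|_{\cA,\beta}\le\|g\|_{\cA,\beta}+O(C_0\tau).
\end{equation}

Put $\sigma:=\beta-\lfloor\beta\rfloor$, and note that $|\partial^s\chi|\lesssim\tau\langle y\rangle^{-|s|}$ for $s\ne0$. For $|s|=\lfloor\beta\rfloor$, Leibniz's rule gives $\partial^s(g\chi)=\chi\partial^sg+E$, where $|E|\lesssim C_0\tau\langle y\rangle^\sigma$ and $|\nabla E|\lesssim C_0\tau\langle y\rangle^{\sigma-1}$. Let $\langle y'\rangle\le\langle y\rangle$. Using the first bound if $|y-y'|\ge\langle y\rangle/2$ and the second otherwise, we get $|E(y)-E(y')|\lesssim C_0\tau|y-y'|^\sigma$. Also
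\[
|\chi(y)-\chi(y')|\,|\partial^sg(y')|\lesssim C_0\tau\langle y'\rangle^\sigma\ln\Big(1+\frac{|y-y'|}{\langle y'\rangle}\Big)\lesssim C_0\tau|y-y'|^\sigma.
\]
Together with $0\le\chi\le1$, these bounds prove \eqref{cut}.

\begin{proof}[Proof of Lemma~\ref{white}]
Let $C_+\ge C^*$ be the infimum of the maximum risks of estimators of the form \eqref{equiv}. These estimators form a convex set. Their risks are continuous under locally uniform convergence of $g$, and unchanged when an element of $\mathcal P$ is added to $g$. Let $\mathcal K$ be the set of $g$ with $\|g\|_\beta\le L$ and zero Taylor polynomial, which is compact by the Arzel\`a--Ascoli theorem.

The average risk is convex in the estimator, and it is affine and continuous on the compact convex set of priors on $\mathcal K$. The minimax theorem \cite{fan} gives a prior on $\mathcal K$ under which every estimator \eqref{equiv} has average risk at least $C_+$. Let $Z^\perp$ be the restriction of $Z$ to step functions orthogonal to $\mathcal P$. Bounded continuous functions of finitely many coordinates of $Z^\perp$ are dense in $L^2(\sigma(Z^\perp))$, and $g(0)=0$ on $\mathcal K$. Hence, under this prior,
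\[
\E\var(Z(K_0)|Z^\perp)\ge C_+.
\]

Add to the signal an independent polynomial $\sum_sc_sy^s$ whose coefficients are independent and uniform on $[-b,b]$. In terms of the original $Z$, the new observation is equivalent to $(Z^\perp,\zeta)$ with $\zeta_s=c_s+Z(K_s)$, and the target is $c_0=\zeta_0-Z(K_0)$. So the Bayes risk is $\E\var(Z(K_0)|Z^\perp,\zeta)$. As $b\to\infty$, the laws of $(Z,\zeta)$ and $(Z,c)$ approach each other in total variation. Truncating the square integrable variable $Z(K_0)$ then shows that the Bayes risk is at least $C_+-o(1)$. Thus $C_+=C^*$, which is (a).

For (b), fix a large $b$ and a small $w>0$. Use the cutoff with $u=1$, taking $\chi_0=1$ on $(-\infty,1]$ and $\chi_0=0$ on $[2,\infty)$. Replace each signal $g$ by $(1-w)\chi g$. The constant $C_0$ is uniform over the prior. By \eqref{cut}, for small $\tau$ the new signals have seminorm at most $(1-w/2)L$, and they have a common compact support. The new observation can be simulated from the old one, by multiplying it by $(1-w)\chi$ and adding independent noise. The target is multiplied by $1-w$. So the new Bayes risk is at least $(1-w)^2$ times the old one.

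Finally, round the signals to a finite net in the uniform norm. From each rounded signal $g$ subtract $(\int g)a^{-d}\omega(\cdot/a)$, where $\omega$ is smooth and compactly supported with integral $1$, and $a$ is large. The seminorms stay below $L$. Both operations change $g(0)$, and $g$ in $L^2$, by uniformly small amounts. They therefore change the law of the observation little in total variation, and the Bayes risk by as little as we wish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{base}]
Take a density in $\mathcal H$ whose value at $0$ is close to $p^*$, and mix in the uniform density on the cube with a small weight $w$. The result $p$ is positive on the cube, has seminorm at most $(1-w)L$, and has marginals in $[A+w(1-A),B-w(B-1)]$ on $\II^d$. We choose the modifications below small compared with these margins.

Let $P$ be the Taylor polynomial of $p$. Use the cutoff with $u=0$, taking $\chi_0=0$ on $(-\infty,-2]$ and $\chi_0=1$ on $[-1,\infty)$. On the cube, replace $p$ by $P+(p-P)\chi$, which equals $P$ near $0$. As $\tau\to0$ the change tends to $0$ uniformly, and by \eqref{cut} the seminorm increases by $O(\tau)$.

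Next, for a small cube $\mathcal I$, replace $p$ on $\mathcal I\times(\RR^d\setminus\II^d)$ by $c\,1\{y\in[1,2]^d\}$, where
\[
c:=B-\tfrac w2(B-1)-\int_{\II^d}p(0,y)dy\ge0.
\]
This does not affect the $Y$-marginal on $\II^d$, and it makes the $X$-marginal on $\mathcal I$ close to $B-\frac w2(B-1)$. The total mass tends to $1$ as $\tau\to0$ and $\mathcal I$ shrinks, so normalizing gives $p^\circ\in\mathcal H$ with seminorm below $L$.

By positivity and uniform continuity on the cube, $p^\circ(x,y)\ge(1-w)p^\circ(0,y)$ for all $x\in\mathcal I$ and all $y$, once $\mathcal I$ is small. Let $q$ be $(1-w)p^\circ(0,\cdot)$, lowered on a small ball around $0$ to its minimum there. Then $q(0)$ and $\int q$ can be made arbitrarily close to $p^*$ and $B$.
\end{proof}

\section{Proof of the Lower Bound in Theorem~\ref{t4}}\label{a2}
We keep the notation of Section~\ref{s7b}. Let $\nu_j$ and $\omega_j$ be uniform on $\cA_j$ and on $[1,2]^{d_j}$, and put $\nu:=\prod_j\nu_j$. Let $Q_i$ be the product distribution with $i$-th factor $\frac12(\nu_i+\omega_i)$ and other factors $\omega_j$; it puts no mass on $\II^{\bar d}$. With $w:=(1+A)/2$, use the mixtures
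\[
wp_\delta+\frac{1-w}M\sum_iQ_i\in\mathcal H(\beta,L,A,\infty).
\]
Split $p_\delta$ as in \eqref{mix}, and let $G_l:=i$ when sample $l$ comes from $Q_i$. Apply Lemma~\ref{tensor} given $G$, with $V=(\Pi_0,\Pi)$. Put $W_l':=(W_l,(G_{l'})_{l'\ne l})$ and $I_{l,i}:=I(X(l);W'_l|G_l=i)$. By \eqref{tens2}, $\sum_{l,i}I_{l,i}\lesssim k$. We claim that
\begin{equation}\label{unb}
\E[\Gamma(X(l);W_l')|G_l=\star]\lesssim h^{\bar d}\sum_iI_{l,i},
\end{equation}
where $\Gamma$ is computed under the conditional law. The right side of \eqref{der} can then be replaced by $\min\{k,n\}h^{\bar d}$, and the argument of Section~\ref{s7b} with $h=\min\{k,n\}^{-1/(\bar d+2\beta)}$ proves the theorem.

The protocol does not see $G_l$, so the law $P_x$ of $W'_l$ given $X(l)=x$ is the same for every value of $G_l$. By the rectangle property it has a density of the form $\prod_j\varphi_j(x_j,\cdot)$. Under $G_l=\star$ the sample is uniform on the cube, and $f_j$ vanishes outside $\cA_j$. So the expectation of the $j$-th term of $\Gamma$ is
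\[
\int\frac{(\int_{\cA_j}f_j\varphi_j)^2}{\int_{\II^{d_j}}\varphi_j}\prod_{i\ne j}\int_{\cA_i}f_i^2\varphi_i\le\int\frac{(\int_{\cA_j}f_j\varphi_j)^2}{\int_{\cA_j}\varphi_j}\prod_{i\ne j}\int_{\cA_i}\varphi_i=h^{\bar d}\,\E_\nu\big[(\E_\nu[f_j|W_l'])^2\big].
\]
Here the outer integrals are over the values of $W_l'$, and $\E_\nu$ refers to $X(l)\sim\nu$. By \eqref{cs}, the last expectation is at most $4\E_{x\sim\nu}\mathsf H^2(P_x,P_\nu)$, where $P_\nu:=\int P_x\,d\nu(x)$.

For $J\subseteq[M]$, let $P_{x,J}$ be the law of $W_l'$ when $X_j(l)=x_j$ for $j\in J$ and the other components are drawn independently from the $\omega_j$. Write $P_\emptyset$ for $P_{x,\emptyset}$. For disjoint $J,J'$, the product form gives $\mathsf H(P_{x,J\cup J'},P_\emptyset)=\mathsf H(P_{x,J},P_{x,J'})$. By the triangle inequality and induction, $\mathsf H(P_x,P_\emptyset)\le\sum_i\mathsf H(P_{x,\{i\}},P_\emptyset)$. Using also the convexity of $\mathsf H^2$,
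\[
\E_\nu\mathsf H^2(P_x,P_\nu)\le4\E_\nu\mathsf H^2(P_x,P_\emptyset)\le4M\sum_i\E_\nu\mathsf H^2(P_{x,\{i\}},P_\emptyset).
\]
Finally, let $\bar Q_i$ be the law of $W_l'$ given $G_l=i$. By convexity and $D\ge\mathsf H^2$,
\[
I_{l,i}\ge\tfrac12\E_\nu\mathsf H^2(P_{x,\{i\}},\bar Q_i)+\tfrac12\mathsf H^2(P_\emptyset,\bar Q_i)\ge\tfrac14\E_\nu\mathsf H^2(P_{x,\{i\}},P_\emptyset).
\]
This proves \eqref{unb}.

\end{document}
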